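\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\rel}{\mathrel{\square}}
\DeclareMathOperator{\Def}{Def}

\title{Pseudo-finite sets and the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Meir: there are two structures
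$\cM,\cN$ that share their language, universe, order and one-variable
definable sets, where $\cM$ is pseudo-o-minimal and $\cN$ defines an
injective, non-surjective self-map of a closed, bounded, discrete set. Our
structures are explicit. The set is an interval of the lexicographically
ordered Heisenberg group, and the map consists of two left translations.
\end{abstract}

\maketitle

\section{Introduction}

A discrete set definable in an o-minimal structure is finite. Passing to an
ultraproduct destroys the finiteness but keeps its first-order consequences.

\begin{example}
In a non-principal ultraproduct of the o-minimal structures
$\langle\bR;<,\{1,\dots,n\}\rangle$, the predicate names an infinite set. By
\L o\'s's theorem this set is closed, bounded and discrete, and each of its
definable injective self-maps is onto.
\end{example}

Schoutens \cite{Schoutens} studied such first-order consequences of
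o-minimality systematically. We recall the relevant notions in the terminology
of \cite{Meir}. \emph{Definable} means definable with parameters, and ordered
structures are densely ordered without endpoints unless we say otherwise.

\begin{definition}
An ordered $\cL$-structure is \emph{pseudo-o-minimal} if it satisfies every
sentence that is true in all o-minimal $\cL$-structures.
\end{definition}

\begin{definition}
An ordered structure with universe $M$ is \emph{definably complete} if each
definable $X\subseteq M$ has a supremum in $M\cup\{\pm\infty\}$. It is
\emph{type complete} if the characteristic function of each such $X$ is
constant on some open interval immediately to the left of any given point of
$M\cup\{+\infty\}$, and on some open interval immediately to the right of any
given point of $M\cup\{-\infty\}$.
\end{definition}

\begin{definition}
In a definably complete structure, the closed, bounded, discrete definable
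sets are called \emph{pseudo-finite}. The structure has the \emph{pigeonhole
principle} if no pseudo-finite set maps injectively and definably onto a proper
subset of itself.
\end{definition}

These three properties are first-order schemes true in o-minimal structures, so
pseudo-o-minimal structures have all of them. The first two concern only
one-variable sets, while the third concerns maps. Schoutens \cite{Schoutens}
asked whether this difference is essential.

\begin{question}\label{q:php}
Is the pigeonhole principle a consequence of definable completeness and type
completeness?
\end{question}

\begin{question}\label{q:axioms}
Can pseudo-o-minimality be axiomatized by first-order conditions that concern
only the one-variable definable sets?
\end{question}

Following \cite{Meir}, a condition in Question~\ref{q:axioms} is given by a
sentence $\tau$ in the language $\{<,U\}$ with $U$ unary. It requires that
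$\langle M;<,X\rangle\models\tau$ for every definable $X\subseteq M$.

Meir \cite{Meir} showed that both answers are negative. He produced two
structures with the same order and the same one-variable definable sets, one
pseudo-o-minimal and the other violating the pigeonhole principle. His proof,
the only earlier one we know, uses compactness to obtain a permutation that
exchanges two intervals of a pseudo-finite set. He then shifts this map by one
step on an undefinable final segment, so that it misses a point. Most of the
work lies in showing that the altered map defines no new one-variable sets.
This takes a study of cyclic orders and two quantifier eliminations, the second
by induction on a rank that counts occurrences of the map and its inverse.

In this paper we prove the same theorem (Theorems~\ref{thm:php}
and~\ref{thm:main}) by letting non-commutativity supply the missing point. If
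$a,b$ are positive elements of an ordered group with identity $e$, then left
translations carry the two pieces of
\[
(e,ab)=(e,a]\cup(a,ab)\qquad\text{onto}\qquad (b,ba]\quad\text{and}\quad(e,b).
\]
When $ba<ab$, this is an injection of $(e,ab)$ into itself that misses $b$.
Nothing has to be altered, and iterates of the map need no analysis: a
composite of translations is a translation, and $gx<hx$ just says $g<h$.

We keep from \cite{Meir} the idea of exchanging two intervals, the use of a
projection onto the discrete set to eliminate quantifiers, and the trivial
interpretation of the map in the pseudo-o-minimal structure. The ordering of
the Heisenberg group is classical. Making a discrete order dense by a
lexicographic product is also standard; compare the simple products of
\cite{KTTT}. The new ingredient is the use of an ordered non-abelian group.
Beyond the o-minimality of dense linear orders, the proof quotes only the
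textbook Fact~\ref{fact:EF}. Like Meir's, our example carries no field
structure, so it does not decide Fornasiero's conjecture \cite{Fornasiero} that
definably complete expansions of real closed fields have the pigeonhole
principle.

\subsection*{Outline}
Section~\ref{sec:group} introduces the group. In Section~\ref{sec:def} we
define $\cM$ and $\cN$ on an interval of an auxiliary structure $\cA$, exhibit
the non-surjective injection, and show that $\cM$ is pseudo-o-minimal. In
Section~\ref{sec:qe} we eliminate quantifiers in $\cA$ and deduce the theorems.

\section{Preliminaries -- the Heisenberg group}\label{sec:group}

\begin{definition}
Let $G$ be the set $\bZ^3$, ordered lexicographically, with the product
\[
(i,j,k)(i',j',k'):=(i+i',\ j+j',\ k+k'+ij').
\]
This is the group of upper unitriangular $3\times3$ integer matrices, with $k$
as the corner entry. Its identity is $e:=(0,0,0)$. Put
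\[
a:=(1,0,0),\qquad b:=(0,1,0),\qquad s:=(0,0,1).
\]
\end{definition}

\begin{lemma}\label{lem:group}\
\begin{enumerate}
\item Left and right multiplications preserve the order of $G$.
\item The immediate successor of $g\in G$ is $sg$, and its immediate
predecessor is $s^{-1}g$.
\item $e<a$, $e<b$ and $ba<ab$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying by a fixed element, on either side, adds to each coordinate an
integer that depends only on the earlier coordinates. This gives (1). For (2)
and (3), note that $s(i,j,k)=(i,j,k+1)$, $ba=(1,1,0)$ and $ab=(1,1,1)$.
\end{proof}

\begin{fact}[{\cite[Section 2.4]{Marker}}]\label{fact:EF}
Two structures in a finite relational language are elementarily equivalent if
and only if, for every $n$, the second player wins the $n$-round
Ehrenfeucht--Fra\"iss\'e game on them. A non-empty linear order in which every
element has an immediate successor and an immediate predecessor is elementarily
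equivalent to $\langle\bZ;<\rangle$.
\end{fact}

\section{Definitions of $\cA$, $\cM$ and $\cN$}\label{sec:def}

\begin{definition}
Let $A:=G\times[0,1)$, ordered lexicographically, where $[0,1)$ is the real
interval. Identify $g\in G$ with $(g,0)\in A$, and write $\fl{(g,r)}:=g$. Let
\[
\cA:=\langle A;\ <,\ G,\ (\lambda_g)_{g\in G}\rangle,
\qquad\text{where }\lambda_g(x):=g\fl{x}\in G.
\]
\end{definition}

The order on $A$ is dense and has no endpoints. The set $G$ is closed and
discrete in $A$, and its complement is dense. For $x\in A$, the least element
of $G$ strictly above $x$ is $s\fl{x}$. For $x\in A$ and $g\in G$ we have
\begin{equation}\label{eq:floor}
x<g\iff\fl{x}<g.
\end{equation}

\begin{definition}
Let $\cL:=\{<,Z,f\}$, with $Z$ a unary predicate and $f$ a unary function
symbol. The $\cL$-structures $\cM$ and $\cN$ both have the universe
\[
M:=\{x\in A\mid e<x<ab\},
\]
the order inherited from $A$, and $Z:=G\cap M$. We let $f^{\cM}$ be the
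identity, and
\[
f^{\cN}(x):=
\begin{cases}
bx & \text{if } x\in Z \text{ and } x\le a,\\
a^{-1}x & \text{if } x\in Z \text{ and } x>a,\\
x & \text{if } x\notin Z.
\end{cases}
\]
\end{definition}

The next proposition shows in particular that $f^{\cN}$ takes its values in
$M$.

\begin{proposition}\label{prop:injection}
The set $Z$ is closed, bounded and discrete in $M$, and $f^{\cN}$ maps $Z$
injectively onto a proper subset of $Z$.
\end{proposition}

\begin{proof}
$Z$ is closed and discrete because $G$ is. It is bounded because it has a least
element $s$ and a greatest element $s^{-1}ab$.

Now take intervals in $G$ and use Lemma~\ref{lem:group}. Both $a$ and $b$ lie
in $Z=(e,ab)$. The map $f^{\cN}$ sends $(e,a]$ bijectively onto $(b,ba]$, and
$(a,ab)$ bijectively onto $(e,b)$. These two images are disjoint, neither
contains $b$, and both lie in $Z$ since $ba<ab$.
\end{proof}

\begin{proposition}\label{prop:pseudo}
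$\cM$ is pseudo-o-minimal.
\end{proposition}

\begin{proof}
First, $\langle A;<,G\rangle\equiv\langle\bR;<,\bZ\rangle$, by the usual
argument for lexicographic products (as in \cite[Lemma 1]{Jerabek}). Write
$\bR$ as $\bZ\times[0,1)$. By Fact~\ref{fact:EF}, the second player wins the
$n$-round game on $\langle G;<\rangle$ and $\langle\bZ;<\rangle$. She wins the
$n$-round game on $\langle A;<,G\rangle$ and $\langle\bR;<,\bZ\rangle$ by using
that strategy on first coordinates and copying second coordinates.

Let $\sigma$ be a sentence true in all o-minimal $\cL$-structures. Erase every
occurrence of $f$ from $\sigma$, restrict all quantifiers to an interval
$(u,v)$, and call the resulting $\{<,Z\}$-formula $\sigma'(u,v)$. For reals
$u<v$ the set $\bZ\cap(u,v)$ is finite, so the $\cL$-structure
$\langle(u,v);<,\bZ\cap(u,v),\mathrm{id}\rangle$ is o-minimal and satisfies
$\sigma$. Thus the sentence
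\[
\forall u\,\forall v\,\bigl(u<v\rightarrow\sigma'(u,v)\bigr)
\]
holds in $\langle\bR;<,\bZ\rangle$, and hence in $\langle A;<,G\rangle$. Taking
$u=e$ and $v=ab$ gives $\cM\models\sigma$.
\end{proof}

\section{Quantifier elimination in $\cA$}\label{sec:qe}

Here formulas are in the language of $\cA$, and equivalence means equivalence
in $\cA$. We count ``true'' and ``false'' as quantifier-free formulas, and
$\square$ stands for one of $<,=,>$. Since
$\lambda_g\circ\lambda_h=\lambda_{gh}$, we may take every term to be $y$ or
$g\fl{y}$ for some variable $y$ and some $g\in G$.

\begin{definition}
Let $x$ be a variable. The \emph{$x$-basic} formulas are the quantifier-free
formulas without $x$, the formula $x\in G$, and the formulas $x\rel t$ where
$t$ is a term without $x$.
\end{definition}

\begin{lemma}\label{lem:basic}
Every quantifier-free formula is equivalent to a Boolean combination of
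$x$-basic formulas.
\end{lemma}

\begin{proof}
It is enough to treat atomic formulas. The formulas $x\rel x$ and
$g\fl{x}\in G$ have constant truth value. Any other atomic formula that is not
$x$-basic compares $g\fl{x}$ with a term $t$. Write $\fl{t}=h\fl{y}$, where the
variable $y$ may be $x$. By \eqref{eq:floor},
\[
t<g\fl{x}\iff h\fl{y}<g\fl{x},\qquad\quad
t=g\fl{x}\iff t\in G\ \wedge\ h\fl{y}=g\fl{x},
\]
and $t>g\fl{x}$ holds when both of these fail. The formula $t\in G$ is either
always true or is the $x$-basic formula $y\in G$. So only the formulas
$g\fl{x}\rel h\fl{y}$ remain.
\begin{itemize}
\item Suppose $y$ is $x$. Right multiplication preserves the order, so the
formula has the constant truth value of $g\rel h$.
\item Suppose $y$ is not $x$. Left multiplication preserves the order, so the
formula is equivalent to $\fl{x}\rel u$, where $u$ is the term
$g^{-1}h\fl{y}$. By \eqref{eq:floor},
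\[
\fl{x}<u\iff x<u,\qquad\quad \fl{x}>u\iff x\ge su,
\]
and $\fl{x}=u$ holds when both of these fail. The terms $u$ and $su$ do not
contain $x$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{prop:qe}
$\cA$ eliminates quantifiers.
\end{proposition}

\begin{proof}
Consider $\exists x\,\varphi$ with $\varphi$ quantifier-free. Apply
Lemma~\ref{lem:basic}, remove negated comparisons by trichotomy, pass to
disjunctive normal form, and move conjuncts without $x$ outside the quantifier.
After splitting on whether $x\in G$, we may assume that $\varphi$ is a
conjunction of formulas $x\rel t$, with no $x$ in $t$, and exactly one of
$x\in G$, $x\notin G$. If some conjunct is $x=t$, substitute $t$ for $x$.
Otherwise use
\begin{align*}
\exists x\notin G\ \Bigl(\bigwedge_i l_i<x\ \wedge\ \bigwedge_j x<u_j\Bigr)
&\iff \bigwedge_{i,j} l_i<u_j,\\
\exists x\in G\ \Bigl(\bigwedge_i l_i<x\ \wedge\ \bigwedge_j x<u_j\Bigr)
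&\iff \bigwedge_{i,j} s\fl{l_i}<u_j.
\end{align*}
The first holds because $A\setminus G$ is dense, and the second because
$s\fl{l}$ is the least element of $G$ above $l$. If there are no $l_i$ or no
$u_j$, both sides are true, since $G$ and $A\setminus G$ are unbounded in both
directions.
\end{proof}

\begin{corollary}\label{cor:same}
A subset of $M$ is definable in $\cM$ if and only if it is definable in $\cN$.
\end{corollary}

\begin{proof}
Let $X\subseteq M$ be definable in one of the two structures. The sets $M,Z$
and the maps $f^{\cM},f^{\cN}$ are definable in $\cA$, and hence so is $X$. By
Proposition~\ref{prop:qe} and Lemma~\ref{lem:basic}, $X$ is a Boolean
combination of $G$ and sets $\{x\mid x\rel c\}$ with $c\in A$. Intersect these
sets with the interval $M$. Then $G$ becomes $Z$, and a set with $c\notin M$
becomes $\emptyset$ or $M$. So $X$ is definable in the common reduct
$\langle M;<,Z\rangle$.
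\end{proof}

Meir's answers to Questions~\ref{q:php} and~\ref{q:axioms} now follow.

\begin{theorem}\label{thm:php}
$\cN$ is definably complete and type complete, and it violates the pigeonhole
principle.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:pseudo}, $\cM$ is definably complete and type
complete. Both properties depend only on the order and the definable subsets of
$M$, so Corollary~\ref{cor:same} transfers them to $\cN$. The pigeonhole
principle fails by Proposition~\ref{prop:injection}.
\end{proof}

\begin{theorem}\label{thm:main}
The structures $\cM$ and $\cN$ have the same language, universe, order and
one-variable definable sets. The structure $\cM$ is pseudo-o-minimal. The
structure $\cN$ defines an injective, non-surjective self-map of a closed,
bounded, discrete set, and is not pseudo-o-minimal.

Consequently, pseudo-o-minimality cannot be axiomatized by first-order
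conditions on one-variable definable sets. Nor can it be axiomatized by a
second-order theory in the language $\{<,\Def\}$, where $\Def$ names the family
of definable subsets of the universe.
\end{theorem}

\begin{proof}
In view of Propositions~\ref{prop:injection} and~\ref{prop:pseudo} and
Corollary~\ref{cor:same}, the first paragraph only needs a sentence that holds
in all o-minimal $\cL$-structures and fails in $\cN$. Take ``if $Z$ is discrete
and $f$ maps $Z$ injectively into $Z$, then $f(Z)=Z$''. It holds in o-minimal
structures because their discrete definable sets are finite.

An axiom of either kind in the second paragraph depends only on
$\langle M;<,\Def\rangle$. This is the same for $\cM$ and $\cN$, so no set of
such axioms distinguishes them.
\end{proof}

\begin{remark}
We also recover the further consequence noted in \cite{Meir}. The sentence ``if
$f$ maps $U$ injectively into $U$, then $f(U)=U$'' holds whenever $U$ is
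finite, and fails in $\cN$ for $U=Z$. So, although $Z$ is pseudo-finite,
$(\cN,Z)$ is not a model of the common theory of definably complete, type
complete $\cL$-structures with a named finite set.
\end{remark}

\end{document}
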